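\documentclass[a4paper,11pt]{article}

\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\title{Twisted calculus of level minus one \\ and explicit Frobenius descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}

\newenvironment{xmp}[1][Example]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{rmk}[1][Remark]{\begin{trivlist} \item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\mm}{\mathfrak m}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gros, Le Stum and Quir\'os that Frobenius pullback is an equivalence from twisted hyper-stratified modules of level minus one to those of level zero, and of its counterpart for twisted connections.
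The descended module is an explicit submodule.
For a hyper-stratification, it is found by comparing coefficients in the cocycle condition.
For a connection, it is a generalized eigenspace of the Euler operator.
We use neither $\delta$-structures, nor universal properties of envelopes, nor flat descent.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A theorem of Cartier says that, in characteristic $p$, a module with an integrable connection of zero $p$-curvature is the frobenius pullback of its module of horizontal sections.
Modulo higher powers of $p$, the descended module has to carry a differential structure of its own, whose \emph{level} is one less than the original one.
This is Berthelot's Frobenius descent (theorem 2.3.6 of \cite{Ber00}), which Shiho extended to levels $0$ and $-1$ (theorem 3.1 of \cite{Shi15}).

Gros, Le Stum and Quir\'os obtained in \cite{GLQ20b} a $q$-deformation of Shiho's result.
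Let $A$ be a $(p,q-1)$-adically complete $R$-algebra with an \'etale coordinate $x$, and let $F : A' \to A$ be the relative frobenius that sends the coordinate of $A'$ to $x^p$.
Their main theorem (theorem 4.8 of \cite{GLQ20b}) states that the level raising functor
\[
F^* : \widehat{\mathrm{Strat}}_{q}^{(-1)}(A'/R) \to \widehat{\mathrm{Strat}}_{q}^{(0)}(A/R)
\]
on twisted hyper-stratified modules is an equivalence.
Their corollary 4.9 is the corresponding statement for finitely presented modules with a topologically quasi-nilpotent twisted connection.

Their proof follows the pattern of Berthelot and Shiho, which is also that of the recent logarithmic work \cite{Fer26}.
A divided frobenius $[F]$ is first constructed from the closed formulas and divisibility results of section 7 of \cite{GLQ17}.
It gives a $\delta$-structure on the ring of twisted divided polynomials, whose universal property (theorem 3.6 of \cite{GLQ20a}) provides a map to $A \otimes_{A'} A$.
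Faithfully flat descent is then applied, first to the module and next to its hyper-stratification.
Li's approach in \cite{Li21}, taken up in \cite{GLQ22}, is global and goes through an equivalence of topoi which rests on flatness properties of prismatic envelopes.
Morrow and Tsuji treat $q$-connections in any dimension in section 2 of \cite{MT20}, under a $(p)_q$-adic nilpotence condition.
For related correspondences obtained by means of stacks, see \cite{Ter26} and section 5 of \cite{Bha26}.

We prove both statements by writing down the descended module inside $M$, as in Cartier's theorem.
A hyper-stratification attaches to $s \in M$ a Taylor series $\theta(s)$ in a second variable $y$.
This series can be sorted according to the exponent of $y$ modulo $p$, as $\theta(s) = \sum_{k<p} \theta_k(s)y^k$, and the quasi-inverse of $F^*$ is
\[
M \mapsto \{s \in M : \theta_1(s) = \cdots = \theta_{p-1}(s) = 0\}
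\]
(theorem \ref{main}).
The only point is that one side of the cocycle condition does not involve the middle variable.
The module $M$ is arbitrary, and the hypothesis of \cite{GLQ20b} that $R$ has no $(p)_q$-torsion is not needed.
For a complete module with a topologically quasi-nilpotent twisted derivation $\partial$, the quasi-inverse is
\[
M \mapsto \{s \in M : (x\partial)^n(s) \to 0\}
\]
(theorem \ref{conn}), and the proof does not use divided powers at all.
This yields corollary 4.9 of \cite{GLQ20b}, in which topological quasi-nilpotence must be understood to include separatedness.
Separatedness is automatic when $R$ is noetherian, and we show on an example that the corollary is false without it.

Several ingredients are borrowed.
The freeness of $[F]$, and the idea of reading it off from leading coefficients, come from proposition 4.6 of \cite{GLQ20b}; what we add is a proof of integrality that computes no other coefficient.
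In the form of proposition \ref{basis}, this freeness is a twisted and dual analog of Berthelot's isomorphism $\mathcal D^{(m+1)} \simeq F^*F^\flat\mathcal D^{(m)}$ in \cite{Ber00}.
Section \ref{sdesc} may be seen as an explicit instance of the Morita invariance of comodules (see \cite{Hov02}).
Descending along frobenius by means of projectors goes back to Katz's proof of Cartier's theorem (theorem 5.1 of \cite{Kat70}), and it is also the way the antecedents of Christol and Dwork are constructed in chapter 10 of \cite{Ked10}.
None of these results is used below: we only rely on standard facts about \'etale maps and completions.

The article is arranged as follows.
Section \ref{scoord} fixes the setting.
In section \ref{sdiv}, we construct the rings of twisted divided polynomials and the divided frobenius.
The descent theorem is proved in section \ref{sdesc}.
Section \ref{sconn}, which depends only on section \ref{scoord}, deals with connections.

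\section{Coordinate and frobenius} \label{scoord}

Throughout, $p$ is a prime, $\Lambda := \mathbb Z[q]_{(p,q-1)}$ and $\mm := (p,q-1)$.
We write $(n)_q := 1 + q + \cdots + q^{n-1}$.
Since $(n)_q \equiv n \bmod \mm$, this is a unit of $\Lambda$ when $p \nmid n$.
Modules carry the $\mm$-adic topology, and \emph{complete} includes \emph{separated}.

Let $R$ be a $\Lambda$-algebra with a lifting of frobenius $\phi$ such that $\phi(q) = q^p$ (for example, a $\delta$-ring with $\delta(q)=0$).
Let $A$ be a complete $R$-algebra with a \emph{topologically \'etale coordinate} $x$: the map $R[X] \to A$, $X \mapsto x$, is \'etale modulo every power of $\mm$.
The completed base change $A'$ of $A$ along $\phi$ has the topologically \'etale coordinate $x' := 1 \otimes x$.

We will use \'etaleness through the following \emph{lifting property}, valid for $A'$ as well as for $A$.
Let $B$ be a complete $R$-algebra, $b \in B$, and $J \supset \mm B$ an ideal which is nilpotent modulo $\mm B$.
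Then any $R$-morphism $A \to B/J$ sending $x$ to the class of $b$ lifts uniquely to an $R$-morphism $A \to B$ sending $x$ to $b$.
In particular, the relative frobenius of $A/\mm A$ lifts uniquely to an $R$-morphism $F : A' \to A$ with $F(x') = x^p$.

\begin{lem} \label{free}
The $A'$-module $A$ is free on $1, x, \ldots, x^{p-1}$.
\end{lem}

\begin{proof}
The map $A'[X]/(X^p - x') \to A$ is a morphism of complete topologically \'etale $R[X]$-algebras, so it is enough to show that it is bijective modulo $\mm$.
There, it is the relative frobenius of the \'etale $(R/\mm R)[X]$-algebra $A/\mm A$, and the relative frobenius of an \'etale map is an isomorphism (\cite[Tag 0EBS]{Sta}).
\end{proof}

From now on, we view $A'$ as a subring of $A$, so that $x' = x^p$.

\section{Twisted divided powers and divided frobenius} \label{sdiv}

We begin with the generic situation, in which $x, y, z$ are indeterminates over $K := \mathbb Q(q)$.

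\begin{dfn}
The \emph{twisted divided powers} of level $0$ and $-1$ are the polynomials
\[
\xi^{[n]} := \prod_{i=0}^{n-1} \frac{y - q^ix}{(i+1)_q}
\quad \text{and} \quad
\omega^{\{n\}} := \prod_{i=0}^{n-1} \frac{y^p - q^{pi}x^p}{(pi+p)_q}.
\]
We set $L := \bigoplus_n \Lambda[x]\,\xi^{[n]} \subset K[x,y]$ and $L' := \bigoplus_n \Lambda[x^p]\,\omega^{\{n\}} \subset K[x^p,y^p]$.
\end{dfn}

These are the divided powers of \cite{GLQ20b}, with $\xi = y-x$ and $(p)_q\omega = y^p - x^p$.
Let $\partial_y g := (g(x,qy) - g(x,y))/(qy-y)$.
From the definition, we get
\begin{align}
\partial_y \xi^{[n+1]} &= \xi^{[n]}, & y\,\xi^{[n]} &= (n+1)_q\,\xi^{[n+1]} + q^nx\,\xi^{[n]}, \label{xi} \\
\partial_y \omega^{\{n+1\}} &= y^{p-1}\omega^{\{n\}}, & y^p\omega^{\{n\}} &= (pn+p)_q\,\omega^{\{n+1\}} + q^{pn}x^p\omega^{\{n\}}, \label{omega}
\end{align}
and we have the Leibniz rule $\partial_y(gh) = \partial_y(g)h + g\partial_y(h) + (q-1)y\,\partial_y(g)\partial_y(h)$.
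Any $g \in K[x,y]$ satisfies the $q$-Taylor formula
\begin{equation} \label{taylor}
g(x,z) = \sum_n (\partial_y^n g)(x,y)\, \xi^{[n]}(y,z):
\end{equation}
expand the left hand side in the basis $\xi^{[n]}(y,z)$, apply $\partial_z^n$ and set $z=y$.
In particular, $g = \sum (\partial_y^ng)(x,x)\xi^{[n]}$, which gives an integrality criterion:
\begin{equation} \label{crit}
\text{if $N \subset K[x,y]$ is stable under $\partial_y$ and $g(x,x) \in \Lambda[x]$ for all $g \in N$, then $N \subset L$.}
\end{equation}
Taking for $N$ the sums of products of two elements of $L$, we see that $L$ is a ring.
All this applies equally to $K[x^p,y^p]$, with $y^{1-p}\partial_y$ and $\omega^{\{n\}}$ in place of $\partial_y$ and $\xi^{[n]}$, so that $L'$ is a ring too.

\begin{lem} \label{key}
The ring $L$ contains $L'$ and is free over it on the $x^iy^j$ with $0 \leq i,j < p$.
\end{lem}

\begin{proof}
Let $N$ be the $\Lambda[x]$-module spanned by the $y^j\omega^{\{n\}}$ with $0 \leq j<p$ and $n \geq 0$.
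By \eqref{omega} and the Leibniz rule, it is stable under multiplication by $y$ and under $\partial_y$.
Thus $N \subset L$ by \eqref{crit}.
Now $y^j\omega^{\{n\}}$ has degree $d = pn+j$ in $y$, and its leading coefficient is that of $\xi^{[d]}$ multiplied by the unit $\prod_{1 \leq i \leq d,\ p \nmid i} (i)_q$.
Each degree occurs exactly once, so the $y^j\omega^{\{n\}}$ form a basis of $L$ over $\Lambda[x]$.
Hence the $x^iy^j\omega^{\{n\}}$ form a basis over $\Lambda[x^p]$.
\end{proof}

We return to $A$ and $A'$.
The completed rings of twisted divided polynomials, denoted by $\widehat{A\langle \xi \rangle}_q$ and $\widehat{A'\langle \omega \rangle}_{q(-1)}$ in \cite{GLQ20b}, are
\[
P := A \widehat\otimes_{\Lambda[x]} L \quad \text{and} \quad P' := A' \widehat\otimes_{\Lambda[x^p]} L'.
\]
The ring $P$ comes with three morphisms of rings.
\begin{enumerate}
\item The \emph{augmentation} $e : P \to A$ is $A$-linear and induced by $g(x,y) \mapsto g(x,x)$.
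\item The \emph{Taylor map} $\tau : A \to P$ is the $R$-morphism such that $\tau(x) = y$ and $\tau(f) \equiv f \bmod (\mm, y-x)$.
The lifting property applies since $(y-x)^p \equiv (p)_q!\,\xi^{[p]} \equiv 0 \bmod \mm$, and it also gives $e\tau = \mathrm{Id}$.
When $P$ stands on the left of $\otimes_A$, it is an $A$-module through $\tau$.
\item Let $Q := P \widehat\otimes_A P$.
This is the completed base change along $\Lambda[x] \to A$ of the subring of $K[x,y,z]$ with $\Lambda[x]$-basis $\xi^{[i]} \otimes \xi^{[j]} = \xi^{[i]}(x,y)\xi^{[j]}(y,z)$.
The \emph{comultiplication} $\Delta : P \to Q$ is $A$-linear and induced by $g(x,y) \mapsto g(x,z)$.
By \eqref{taylor}, it is given by the usual formula $\Delta(\xi^{[n]}) = \sum_{i+j=n} \xi^{[i]} \otimes \xi^{[j]}$.
\end{enumerate}
The maps $e'$, $\tau'$ and $\Delta' : P' \to Q' := P' \widehat\otimes_{A'} P'$ are defined in the same way, with $x^p, y^p, z^p$ and $\omega^{\{n\}}$ in place of $x, y, z$ and $\xi^{[n]}$.

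\begin{dfn}
The \emph{divided frobenius} $[F] : P' \to P$ is the morphism induced by the inclusions $A' \subset A$ and $L' \subset L$.
\end{dfn}

It is natural and sends $(p)_q\omega$ to $(x+\xi)^p - x^p$, and these properties characterize the divided frobenius of \cite{GLQ20b}.

\begin{prop} \label{basis}
The divided frobenius is compatible with augmentations, Taylor maps and comultiplications, and it induces an isomorphism $A \otimes_{A'} P' \otimes_{A'} A \simeq P$.
Moreover, $P$ is free over $P'$ on the $x^iy^j$, and $Q$ is free over $Q'$ on the $x^iy^jz^k$, with $0 \leq i,j,k<p$.
\end{prop}

\begin{proof}
The maps $\tau_{|A'}$ and $[F]\tau'$ agree on $x^p$ and modulo $(\mm, y-x)$, so they are equal.
Augmentations and comultiplications are given at both levels by the same substitutions.
By lemma \ref{free}, we have $P = A' \widehat\otimes_{\Lambda[x^p]} L$, which is free over $P'$ on the $x^iy^j$ by lemma \ref{key}.
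This means that $A \otimes_{A'} P' \otimes_{A'} A \simeq P$.
Therefore $Q$ is the completion of $A \otimes_{A'} P' \otimes_{A'} A \otimes_{A'} P' \otimes_{A'} A$, which gives the last assertion.
\end{proof}

\section{Frobenius descent of hyper-stratifications} \label{sdesc}

The notations are those of section \ref{sdiv}.
Modules are arbitrary and, as in \cite{GLQ20b}, their tensor products are not completed.

\begin{dfn}
A \emph{twisted hyper-stratification of level $0$} on an $A$-module $M$ is a $P$-linear isomorphism $\epsilon : P \otimes_A M \simeq M \otimes_A P$ such that the map $\theta : s \mapsto \epsilon(1 \otimes s)$ satisfies the normalization and cocycle conditions
\[
(1 \otimes e)\theta = \mathrm{Id}_M \quad \text{and} \quad (\theta \otimes 1)\theta = (1 \otimes \Delta)\theta : M \to M \otimes_A Q.
\]
Replacing $A, P, Q$ with $A', P', Q'$ defines a \emph{twisted hyper-stratification of level $-1$} on an $A'$-module.
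\end{dfn}

Note that $\theta(fs) = \theta(s)\tau(f)$ for $f \in A$.
Morphisms are the linear maps commuting with $\theta$, and the resulting categories are $\widehat{\mathrm{Strat}}_{q}^{(0)}(A/R)$ and $\widehat{\mathrm{Strat}}_{q}^{(-1)}(A'/R)$.
The \emph{level raising functor} $F^*$ sends $(M', \epsilon')$ to $A \otimes_{A'} M' = \bigoplus_{k<p} x^kM'$, endowed with the pullback of $\epsilon'$ along $[F]$.
In other words,
\begin{equation} \label{pull}
\theta\Big(\sum_{k<p} x^ks_k\Big) = \sum_{k<p} \theta'(s_k)\,y^k \quad \text{for } s_0, \ldots, s_{p-1} \in M'.
\end{equation}

\begin{thm}[Gros, Le Stum, Quir\'os] \label{main}
The functor
\[
F^* : \widehat{\mathrm{Strat}}_{q}^{(-1)}(A'/R) \to \widehat{\mathrm{Strat}}_{q}^{(0)}(A/R)
\]
is an equivalence of categories.
\end{thm}

\begin{proof}
Let $M \in \widehat{\mathrm{Strat}}_{q}^{(0)}(A/R)$.
All indices run from $0$ to $p-1$.
By proposition \ref{basis},
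\[
M \otimes_A P = \bigoplus_k (M \otimes_{A'} P')\,y^k
\quad \text{and} \quad
M \otimes_A Q = \bigoplus_{j,k} (M \otimes_{A'} Q')\,y^jz^k.
\]
Write $\theta(s) = \sum_k \theta_k(s)y^k$ accordingly.
We have $\theta_k(fs) = \theta_k(s)\tau'(f)$ for $f \in A'$, so that
\[
M' := \{s \in M : \theta_j(s) = 0 \text{ for all } j > 0\}
\]
is an $A'$-submodule and $\pi_k := (1 \otimes e')\theta_k$ is an $A'$-linear endomorphism of $M$.
The normalization and cocycle conditions read
\[
\sum_k x^k\pi_k(s) = s
\quad \text{and} \quad
\sum_{j,k} \big((\theta_j \otimes 1)\theta_k(s)\big)\, y^jz^k = \sum_k \big((1 \otimes \Delta')\theta_k(s)\big)\, z^k.
\]
Comparing coefficients, we obtain
\begin{equation} \label{coef}
(\theta_0 \otimes 1)\theta_0 = (1 \otimes \Delta')\theta_0
\quad \text{and} \quad
(\theta_j \otimes 1)\theta_k = 0 \ \text{ for } j > 0.
\end{equation}
Applying to the second identity the two maps $1 \otimes e'$ and $e' \otimes 1$ from $Q'$ to $P'$ gives
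\begin{equation} \label{two}
\theta_j\pi_k = 0 \quad \text{and} \quad (\pi_j \otimes 1)\theta_k = 0 \ \text{ for } j>0.
\end{equation}

The first identity of \eqref{two} says that $\pi_k$ takes its values in $M'$, so that $M = \sum x^kM'$.
If $s_0, \ldots, s_{p-1} \in M'$, then $\theta(\sum x^js_j) = \sum \theta_0(s_j)y^j$, and therefore $\pi_k(\sum x^js_j) = \pi_0(s_k) = s_k$.
Thus $A \otimes_{A'} M' \simeq M$, and the $\pi_k$ are the coordinate maps.

The second identity of \eqref{two} now says that $\theta_0$ takes its values in the direct summand $M' \otimes_{A'} P'$ of $M \otimes_{A'} P'$.
Its restriction $\theta' : M' \to M' \otimes_{A'} P'$ is normalized because $\pi_0$ is the identity on $M'$.
It satisfies the cocycle condition by \eqref{coef}, since $M'$ is a direct summand of $M$, and formula \eqref{pull} holds.
The pullback along $[F]$ of the linearization $\epsilon'$ of $\theta'$ is therefore $\epsilon$.
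As this pullback is a direct sum of $p^2$ copies of $\epsilon'$, the map $\epsilon'$ is bijective.
We have defined a functor $M \mapsto M'$ and a natural isomorphism $F^*M' \simeq M$.

Conversely, if $M = F^*N$, then \eqref{pull} and the injectivity of $\theta'$ show that $M' = N$, with its original hyper-stratification.
\end{proof}

\begin{rmk}
Since $M \simeq M'^{\oplus p}$ as an $A'$-module and $A$ is finite free over $A'$, the $A$-module $M$ is finitely presented (resp.\ finite projective, separated, complete) if and only if the $A'$-module $M'$ is.
\end{rmk}

\section{Twisted connections and the Euler operator} \label{sconn}

In this section, we only need the setting of section \ref{scoord}.
The lifting property provides $R$-endomorphisms $\sigma$ of $A$ and $\sigma'$ of $A'$, congruent to the identity modulo $\mm$, with $\sigma(x) = qx$ and $\sigma'(x') = q^px'$.
We denote by $\partial_q$ the \emph{$\sigma$-derivation} of $A$ with $\partial_q(x) = 1$: it is $R$-linear and satisfies\footnote{It is defined by the lifting $f \mapsto f + \partial_q(f)\xi \in A[\xi]/(\xi^2 - (q-1)x\xi)$ of the identity that sends $x$ to $x+\xi$. Setting $\xi = (q-1)x$ gives back $\sigma$.} $\partial_q(fg) = \partial_q(f)g + \sigma(f)\partial_q(g)$.
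Likewise, $\partial_{q^p}$ is the $\sigma'$-derivation of $A'$ with $\partial_{q^p}(x') = 1$.

\begin{lem} \label{comm}
For $f \in A'$, we have $\sigma(f) = \sigma'(f)$ and $\partial_q(f) = (p)_q\,x^{p-1}\partial_{q^p}(f)$.
\end{lem}

\begin{proof}
The first formula holds for $x'$ and modulo $\mm$, hence always.
The difference of the two sides of the second one is then a $\sigma'$-derivation $A' \to A$ that kills $x'$.
If it takes its values in $\mm^rA$, then modulo $\mm^{r+1}A$ it is an ordinary derivation that kills the coordinate, and so vanishes.
By induction, it is zero.
\end{proof}

Since the coordinate is fixed, a twisted connection amounts to a twisted derivation.

\begin{dfn}
A \emph{twisted derivation} of level $0$ on an $A$-module $M$ (resp.\ of level $-1$ on an $A'$-module $M'$) is an $R$-linear endomorphism $\partial$ (resp.\ $\partial'$) such that
\[
\partial(fs) = \partial_q(f)s + \sigma(f)\partial(s)
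\quad \big(\text{resp. } \partial'(fs) = (p)_q\,\partial_{q^p}(f)s + \sigma'(f)\partial'(s)\big).
\]
It is \emph{topologically quasi-nilpotent} if its iterates tend to $0$ on each element.
\end{dfn}

The \emph{level raising functor} $F^*$ sends $(M',\partial')$ to $M := A \otimes_{A'} M'$ endowed with
\[
\partial(f \otimes s) = \partial_q(f) \otimes s + x^{p-1}\sigma(f) \otimes \partial'(s).
\]
This is well defined by lemma \ref{comm}, and it is the only twisted derivation of $M$ which is equal to $x^{p-1}\partial'$ on $M'$.

The \emph{Euler operator} of $(M,\partial)$ is $E := x\partial$.
As operators on $M$, we have $\partial x = 1 + qE$.
Modulo $\mm$, this is the Weyl relation in characteristic $p$, which has the classical consequences
\begin{equation} \label{weyl}
\partial^px \equiv x\partial^p \quad \text{and} \quad E(E-1)\cdots(E-p+1) \equiv x^p\partial^p \mod \mm.
\end{equation}
An endomorphism is called \emph{locally nilpotent} if each element is killed by one of its powers.
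For an $R$-linear endomorphism of a module killed by a power of $\mm$, this can be checked modulo $\mm$.

\begin{lem} \label{nilp}
Assume that $M'$ is killed by a power of $\mm$ and let $(M,\partial) = F^*(M',\partial')$.
Then $\partial'$ is locally nilpotent if and only if $\partial$ is locally nilpotent on $M$ and $E$ is locally nilpotent on $M'$.
\end{lem}

\begin{proof}
On $M'$, we have $E = x^p\partial'$.
We may assume that $\mm M' = 0$, so that $\partial'$ is $A'$-linear and commutes with $E$.
As $\partial x^i = x^{i-1}(E+i)$ for $i \geq 1$, we find on $M'$ the familiar formula for the $p$-curvature:
\[
\partial^p = \partial^{p-1}x^{p-1}\partial' = (E+1)\cdots(E+p-1)\,\partial'.
\]
If $\partial'$ is locally nilpotent, then so are $E$ and $\partial^p$ on $M'$, and so is $\partial^p$ on $M$ because it commutes with $x$.
Conversely, if $E$ is locally nilpotent on $M'$, then the factors $E+i$ are bijective on $M'$, and $\partial'$ is locally nilpotent as soon as $\partial$ is.
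\end{proof}

\begin{thm} \label{conn}
The functor $F^*$ is an equivalence from complete $A'$-modules with a topologically quasi-nilpotent twisted derivation of level $-1$ to complete $A$-modules with a topologically quasi-nilpotent twisted derivation of level $0$.
A quasi-inverse sends $M$ to $\{s \in M : E^n(s) \to 0\}$.
\end{thm}

\begin{proof}
A complete module is the same thing as a compatible system of modules modulo the powers of $\mm$ (\cite[Tag 09B8]{Sta}), and $F^*$ commutes with reduction.
It is thus enough to consider modules killed by a power of $\mm$.
Topologically quasi-nilpotent then means locally nilpotent, and $F^*$ preserves this condition by lemma \ref{nilp}.

Let $(M,\partial)$ be of level $0$, with $\partial$ locally nilpotent.
By \eqref{weyl}, $E(E-1)\cdots(E-p+1)$ is locally nilpotent.
The differences of $0, \ldots, p-1$ being units, the Chinese remainder theorem gives
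\[
M = \bigoplus_{i \in \mathbb Z/p} M_i \quad \text{with} \quad M_i := \bigcup_n \ker (E-i)^n.
\]
The operator $\partial x$ differs from $E+1$ by $(q-1)E$, which is nilpotent and commutes with $E$.
Hence $M_i$ is also the generalized eigenspace of $\partial x$ for the value $i+1$.
From $x(\partial x) = Ex$ and $(\partial x)\partial = \partial E$, we get
\[
xM_i \subset M_{i+1} \quad \text{and} \quad \partial M_{i+1} \subset M_i.
\]
For $0 \leq i \leq p-2$, the integer $i+1$ is a unit, so that $\partial x$ is bijective on $M_i$ and $x\partial$ is bijective on $M_{i+1}$.
Thus $x : M_i \to M_{i+1}$ is bijective, and $x^i : M_0 \to M_i$ is bijective for $0 \leq i<p$.

Let $N := A'M_0$.
By lemma \ref{comm}, we have $E(fs) \equiv fE(s) \bmod \mm N$ for $f \in A'$ and $s \in M_0$.
So $E$ preserves $N$ and is locally nilpotent on $N/\mm N$, hence on $N$.
This shows that $M_0 = N$ is an $A'$-module, and lemma \ref{free} now gives $A \otimes_{A'} M_0 \simeq M$.

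Since $\partial M_0 \subset M_{p-1}$, there is a unique map $\partial' : M_0 \to M_0$ with $x^{p-1}\partial' = \partial$.
It is a twisted derivation of level $-1$ by lemma \ref{comm}.
We have $F^*(M_0,\partial') \simeq (M,\partial)$, naturally in $M$, and $\partial'$ is locally nilpotent by lemma \ref{nilp}.

Conversely, if $(M,\partial) = F^*(M',\partial')$ with $\partial'$ locally nilpotent, then $M' \subset M_0$ by lemma \ref{nilp}.
Since $\bigoplus_{i<p} x^iM' = M = \bigoplus_{i<p} x^iM_0$, this is an equality, and we recover $(M',\partial')$.
\end{proof}

\begin{cor}[Gros, Le Stum, Quir\'os] \label{fp}
The equivalence of theorem \ref{conn} restricts to an equivalence between the separated finitely presented modules with a topologically quasi-nilpotent twisted connection, of level $-1$ over $A'$ and of level $0$ over $A$.
\end{cor}

\begin{proof}
A separated finitely generated module over $A$ or $A'$ is complete.
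By lemma \ref{free}, $M'$ is finitely presented if and only if $A \otimes_{A'} M'$ is.
\end{proof}

A finitely presented module is separated when it is projective or when $R$ is noetherian.
The next example, which plays no role in the proofs, shows that the condition cannot be dropped in general.

\begin{xmp}
Take $p=2$ and $q=1$, and use braces for restricted power series.
Let $R := \mathbb Z_2\{t\} \oplus \mathbb Z_2\{t/4\}\eta$ with $\eta^2 = 0$, where $\phi(t) = t^2$ and $\phi$ kills the second summand.
This is a $2$-torsion free $\delta$-ring.
Let $A := R\{x\}$ and $f := \eta\exp(tx) \in A$.
As $\mathrm df/\mathrm dx = tf$, the derivation $\mathrm d/\mathrm dx$ induces a topologically quasi-nilpotent connection on the finitely presented module $M := A/fA$.
If $M$ were of the form $A \otimes_{A'} M'$, then its annihilator $fA$ would contain the even part of each of its elements.
Applied to $f$, this would give $(1+\exp(-2tx))/2 \in \mathbb Z_2\{t,x\}$.
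But the coefficient of $(tx)^n$ in this series is a unit whenever $n$ is a power of $2$.
So $M$ does not descend, even as a module.
\end{xmp}

\end{document}
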